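\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\mes}{mes}

\begin{document}

\title[Stability of small steady Navier--Stokes flows]
{Stability of small steady Navier--Stokes flows under large perturbations, by the energy method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bjorland, Brandolese, Iftimie and Schonbek proved that a steady solution of the 3D Navier--Stokes equations which is small in $L^{3,\infty}$ attracts global solutions driven by the same force, even when their initial velocity is large, provided that its tail is small. We give a short proof of their theorem. It rests on one energy inequality for the difference between the perturbation and a heat flow. The heat flow is restarted along a sequence of times converging to the time of observation. No auxiliary solution of the evolution problem is constructed, and neither the Meyer--Yamazaki estimate nor weak--strong uniqueness is used.
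\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a time independent force in $\R^3$. We compare a solution $U$ of the steady Navier--Stokes equations
\begin{equation}\label{SNS}
-\Delta U+\nabla\cdot(U\otimes U)+\nabla P=f,\qquad \nabla\cdot U=0,
\end{equation}
with a global solution $u$ of the evolution problem
\begin{equation}\label{NS}
\partial_tu-\Delta u+\nabla\cdot(u\otimes u)+\nabla p=f,\qquad \nabla\cdot u=0,\qquad u(0)=u_0 .
\end{equation}
The main stability result of Bjorland, Brandolese, Iftimie and Schonbek \cite[Theorem 4.7]{BBIS} concerns the case where $f$ is small, but $u_0$ may be large in $L^{3,\infty}$. Only the tail of $u_0$, that is, the part where $|u_0|$ is close to zero, has to be small. They show that $u(t)$ eventually becomes small in $L^{3,\infty}$ and converges weakly to $U$, and that the convergence is strong exactly when $e^{t\Delta}(u_0-U)\to0$. The purpose of this paper is to give a simpler proof of this result, which is Theorem~\ref{main} below.

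\medskip
For small $u_0$, stability in $L^{3,\infty}$ was studied in \cite{KY,Yam,CK}. For $f=0$, the decay of large global solutions in critical spaces was obtained in \cite{GIP,ADT}. The proof in \cite{BBIS} joins these two theories. The datum is split, in the manner of Calder\'on \cite{Cal}, into a small part and a part of finite energy. The small part generates a global solution, by a fixed point argument based on the endpoint estimate of Meyer \cite{Mey} and Yamazaki \cite{Yam} for the Duhamel term, and a second iteration gives $L^q$ decay estimates for it. An energy estimate on the remainder provides one time at which $u$ is small. Another small solution is launched from that time and is identified with $u$ by weak--strong uniqueness. Finally, the criterion for strong convergence is deduced from the one in \cite{CK}.

Later work on related problems follows a similar route. We mention Wu \cite{Wu} for time dependent forces, the short proof of $L^3$-asymptotic stability by Bradshaw and Wang \cite{BW}, which builds on the $L^2$ theory of \cite{KPS}, and the eventual regularity argument of Bradshaw and Palmer \cite{BP}. In these papers too, smallness is carried forward in time by a small data existence theorem.

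\medskip
We keep only the energy estimate. To control $w=u-U$ at a given time $T$, we compare it with the heat flow issued from $w(s)$, for some $s<T$. The energy inequality shows that the error is small in $H^1$ at some time $s'$ in the second half of $(s,T)$, and we restart the heat flow from $w(s')$. A restart increases the subcritical norm $\|w\|_{L^{6,2}}$ by at most five percent, and it divides the remaining time by at least two. The scale invariant quantity $(T-s)^{1/4}\|w(s)\|_{L^{6,2}}$ therefore decreases geometrically, and the errors can be summed in $L^3$ and in $L^4$. This gives a single estimate, \eqref{key} below, from which the three conclusions of the theorem follow at once.

The ingredients of each step are known. Energy estimates for a solution minus a heat flow, with a bound of order $t^{1/2}$, are used by Seregin and \v Sver\'ak \cite{SS} and by Barker and Seregin \cite{BS}. The absorption of a small $L^{3,\infty}$ drift by the dissipation is as in \cite{BBIS,KPS}. Selecting a good time from the dissipation integral goes back to Leray \cite{Ler}, and induction on shrinking scales is familiar from partial regularity theory \cite{CKN}. Our contribution is the restarting argument of Lemma~\ref{restart}, which takes the place of the small data theory and of the uniqueness theorem. We have not found it in the literature.

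\medskip
After fixing the notation, we recall the construction of $U$ in Section~\ref{sec:steady}. The stability theorem is stated and proved in Section~\ref{sec:stab}.

\subsection{Notations}

\subsubsection{Function spaces}

We write $\|\cdot\|_q$ for the norm of $L^q(\R^3)$ and $\mes$ for the Lebesgue measure. Two Lorentz spaces play a special role:
\[
X=L^{3,\infty},\qquad Y=L^{6,2}.
\]
With $g^{**}(r)=\sup_{\mes E=r}\frac1r\int_E|g|$, we use the norms
\[
\|g\|_X=\sup_{r>0}r^{\frac13}g^{**}(r),\qquad
\|g\|_Y=\Bigl(\int_0^\infty\bigl(r^{\frac16}g^{**}(r)\bigr)^2\,\frac{dr}r\Bigr)^{\frac12}.
\]
They satisfy the triangle inequality. Since $(e^{t\Delta}g)^{**}\le g^{**}$, the heat semigroup is a contraction on $X$ and on $Y$, as it is on $L^q$. The symbol $\|g\|_{L^{3,\infty}}$ is reserved for the quasi-norm $\sup_{R>0}R\mes\{|g|>R\}^{1/3}$. One has
\begin{equation}\label{norms}
\|g\|_{L^{3,\infty}}\le\|g\|_X\le\tfrac32\|g\|_{L^{3,\infty}},\qquad \|g\|_X\le\|g\|_3 .
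\end{equation}

We use the H\"older and Young inequalities in Lorentz spaces \cite[Propositions 2.3 and 2.4]{Lem}. Let $1<p,p_1,p_2<\infty$ and $1\le r,r_1,r_2\le\infty$, with $\frac1r=\frac1{r_1}+\frac1{r_2}$. The product is bounded from $L^{p_1,r_1}\times L^{p_2,r_2}$ to $L^{p,r}$ if $\frac1p=\frac1{p_1}+\frac1{p_2}$, and so is the convolution if $1+\frac1p=\frac1{p_1}+\frac1{p_2}$. Moreover, convolution with an element of $L^{3/2,\infty}$ maps $L^1$ to $L^{3/2,\infty}$ and $L^{3,1}$ to $L^\infty$. The following standard consequences will be needed:
\begin{gather}
\|g_1g_2\|_2\le C\|g_1\|_X\|g_2\|_Y,\qquad \|g\|_Y\le C\|\nabla g\|_2\quad(g\in H^1),\label{HS}\\
t^{\frac14}\|e^{t\Delta}g\|_Y+t^{\frac18}\|e^{t\Delta}g\|_4\le C\|g\|_X,\qquad
t^{\frac14}\|e^{t\Delta}g\|_3\le C\|g\|_2 .\label{heat}
\end{gather}

\subsubsection{Other notations}

The letter $C$ stands for an absolute constant that may change from line to line, and $\P$ is the Leray projector. For vector fields $a,b$ and a matrix field $F$ we set $(a\otimes b)_{ij}=a_ib_j$, $(\nabla\cdot F)_j=\sum_i\partial_iF_{ij}$ and $F:\nabla b=\sum_{i,j}F_{ij}\partial_ib_j$.

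We also recall the energy identity for the linear heat equation, see for instance \cite[Lemma 5.10]{BCD}. If $F\in L^2(s,T;L^2)$, then the divergence-free field
\[
z(t)=-\int_s^te^{(t-\sigma)\Delta}\P\nabla\cdot F(\sigma)\,d\sigma
\]
belongs to $C([s,T];L^2)\cap L^2(s,T;H^1)$, the function $\|z\|_2^2$ is absolutely continuous, and
\begin{equation}\label{lin}
\frac d{dt}\|z\|_2^2+2\|\nabla z\|_2^2=2\int_{\R^3}F:\nabla z\qquad\text{for a.e. }t\in(s,T).
\end{equation}

\section{Steady solutions in $L^p(\R^3)$}\label{sec:steady}

System \eqref{SNS} is understood in the form
\begin{equation}\label{fix}
U=U_0+B(U,U),\qquad U_0=-\Delta^{-1}\P f,\quad B(V,W)=\Delta^{-1}\P\nabla\cdot(V\otimes W).
\end{equation}
The next statement is the existence result \cite[Theorem 2.2]{BBIS}. We include a condensed form of the original argument so that the paper is self-contained. Only the case $p=4$ is used later.

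\begin{proposition}\label{steady}
There is an absolute constant $\ep_1>0$ such that, if $\|U_0\|_X\le\ep_1$, then \eqref{fix} has exactly one solution with $\|U\|_X\le2\|U_0\|_X$. If $Z=L^p$ with $\frac32<p\le\infty$, or $Z={\rm BMO}$, then $U\in Z$ if and only if $U_0\in Z$.
\end{proposition}

\begin{proof}
The kernel of $\Delta^{-1}\P\nabla\cdot$ is bounded by $C|x|^{-2}\in L^{3/2,\infty}$. The H\"older and Young inequalities give
\[
\|B(V,W)\|_Z\le C_0\|V\|_X\|W\|_Z
\]
for $Z=X,L^2,L^7$, and by interpolation for $Z=L^p$, $2\le p\le7$, with one constant $C_0$. Take $\ep_1=1/(8C_0)$. Then $V\mapsto U_0+B(V,V)$ is a contraction of the closed ball of radius $2\|U_0\|_X$ in $X$, which yields $U$. The linear operator $S=B(U,\cdot)$ has norm at most $\frac14$ on each of the above spaces. The identities $U_0=U-SU$ and $U=\sum_{k\ge0}S^kU_0$ prove the equivalence for $2\le p\le7$.

For the other spaces, it suffices to show that $B(U,U)\in Z$ when one of $U,U_0$ is in $Z$. If $p<2$, then $Z\cap X\subset L^2$. So $U\in L^2$ by the previous case, and $B(U,U)\in L^{3/2,\infty}\cap X\subset Z$. If $p>7$ or $Z={\rm BMO}$, then $Z\cap X\subset L^7$ (see \cite{MRR} for BMO). So $U\in L^7\cap X\subset Y$, whence $U\otimes U\in L^{3,1}$ and $B(U,U)\in L^\infty\cap X\subset Z$.
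\end{proof}

\section{Stability of the steady solutions}\label{sec:stab}

As in \cite{BBIS}, a global solution of \eqref{NS}, with divergence-free datum $u_0\in X$, is a solution for all $t\ge0$ of the integral equation
\begin{equation}\label{mild}
u(t)=e^{t\Delta}u_0+\int_0^te^{(t-\sigma)\Delta}\P\bigl(f-\nabla\cdot(u\otimes u)(\sigma)\bigr)\,d\sigma .
\end{equation}
Throughout this section $u\in L^4_{\rm loc}([0,\infty);L^4)$ is such a solution, and $U\in X\cap L^4$ solves \eqref{fix} with the same force. We put
\[
w=u-U,\qquad w_0=u_0-U,\qquad F=u\otimes u-U\otimes U\in L^2_{\rm loc}([0,\infty);L^2).
\]
For $0\le s\le t$, we split $w(t)$ into the heat flow started at time $s$ and an error:
\[
w(t)=h_s(t)+z_s(t),\qquad h_s(t)=e^{(t-s)\Delta}w(s).
\]
The field $U$ satisfies \eqref{mild} with datum $U$. Subtracting, and using the semigroup law, we find
\[
z_s(t)=-\int_s^te^{(t-\sigma)\Delta}\P\nabla\cdot F(\sigma)\,d\sigma .
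\]
Thus $z_s$ has finite energy and obeys \eqref{lin}, for every $s\ge0$. The effect of restarting the heat flow is expressed by
\begin{equation}\label{cocycle}
z_s(t)=e^{(t-s')\Delta}z_s(s')+z_{s'}(t),\qquad s\le s'\le t .
\end{equation}

We begin with the energy inequality. Its point is that no smallness is required of $z_s$.

\begin{lemma}\label{energy}
There is an absolute constant $\ep_2\in(0,1]$ with the following property. Let $s\ge0$ and $0<\ep\le\ep_2$. For almost every $t>s$ such that $\|U\|_X+\|h_s(t)\|_X\le\ep$,
\[
\frac d{dt}\|z_s\|_2^2+\|\nabla z_s\|_2^2\le C\ep^2\|h_s\|_Y^2 .
\]
\end{lemma}

\begin{proof}
Fix such a time, with $z_s(t)\in H^1$, and drop the index $s$. With $V=U+h$ we have $u=V+z$ and
\[
F=u\otimes z+(z+h)\otimes V+U\otimes h .
\]
The first term does not contribute to \eqref{lin}. Indeed, $u\in X$ is divergence-free, so $\int(u\otimes\varphi):\nabla\varphi=\frac12\int u\cdot\nabla|\varphi|^2=0$ for test fields $\varphi$, and this extends to $\varphi\in H^1$ by \eqref{HS}. Again by \eqref{HS}, the other two terms are bounded in $L^2$ by $C\ep(\|\nabla z\|_2+\|h\|_Y)$. Hence
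\[
\frac d{dt}\|z\|_2^2+2\|\nabla z\|_2^2\le C\ep\bigl(\|\nabla z\|_2+\|h\|_Y\bigr)\|\nabla z\|_2
\le\bigl(C\ep+\tfrac12\bigr)\|\nabla z\|_2^2+C\ep^2\|h\|_Y^2 ,
\]
and it suffices to take $C\ep_2\le\frac12$.
\end{proof}

From now on $q$ denotes any exponent in $[2,4]$, and
\[
\alpha=\frac3{2q}-\frac14\ \ge\ \frac18 .
\]
Note that $\alpha=\frac14$ when $q=3$. An energy bound always provides a good time, in the following sense.

\begin{lemma}\label{good}
Let $I$ be an open interval of length $\tau/2$, and suppose that
\[
\sup_I\|z\|_2^2+\int_I\|\nabla z\|_2^2\le K^2\tau .
\]
Then there is $\sigma\in I$ such that $\|z(\sigma)\|_Y\le CK$ and $\|z(\sigma)\|_q\le CK\tau^\alpha$ for all $q\in[2,4]$.
\end{lemma}

\begin{proof}
Choose $\sigma$ with $\|\nabla z(\sigma)\|_2^2\le2K^2$. Then apply \eqref{HS} and the Gagliardo--Nirenberg inequality $\|z\|_q\le C\|z\|_2^{2\alpha}\|\nabla z\|_2^{1-2\alpha}$.
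\end{proof}

The next lemma passes from a good time $s$, over which we have no control, to a prescribed time $T$.

\begin{lemma}\label{restart}
There is an absolute constant $\ep_3>0$ such that, if $0\le s<T$ and
\[
N_T(s):=\|U\|_X+\|w(s)\|_X+(T-s)^{\frac14}\|w(s)\|_Y\le\ep\le\ep_3,
\]
then
\[
\|z_s(T)\|_q\le C\ep\,(T-s)^\alpha\|w(s)\|_Y .
\]
\end{lemma}

\begin{proof}
Put $\tau=T-s$ and $y=\|w(s)\|_Y$, and take $\ep_3\le\ep_2$. The heat semigroup is a contraction on $X$ and $Y$, so Lemma~\ref{energy} applies on the whole of $(s,T)$, and $\|h_s\|_Y\le y$ there. Since $z_s(s)=0$, we get
\begin{equation}\label{step0}
\sup_{[s,T]}\|z_s\|_2^2+\int_s^T\|\nabla z_s\|_2^2\le C\ep^2y^2\tau .
\end{equation}
Lemma~\ref{good} gives a time $s'\in(T-\frac\tau2,T)$ such that
\begin{equation}\label{step1}
\|z_s(s')\|_Y\le C_1\ep y,\qquad \|z_s(s')\|_q\le C_1\ep y\tau^\alpha\quad(2\le q\le4),
\end{equation}
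with $C_1$ absolute. We require $C_1\ep_3\le\frac1{20}$. From $w(s')=h_s(s')+z_s(s')$, \eqref{step1} with $q=3$, and \eqref{norms}, we obtain
\[
\|w(s')\|_Y\le\tfrac{21}{20}\,y,\qquad \|w(s')\|_X\le\|w(s)\|_X+\tfrac1{20}\,\tau^{\frac14}y .
\]
As $T-s'\le\frac\tau2$ and $\frac1{20}+\frac{21}{20}\,2^{-1/4}<1$, it follows that $N_T(s')\le N_T(s)\le\ep$.

We may therefore repeat the construction with the same $\ep$ and $T$. This produces times $s=s_0<s_1<\dots<T$ such that \eqref{step0} and \eqref{step1} hold for each pair $(s_k,s_{k+1})$, with $\tau$ and $y$ replaced by
\[
\tau_k=T-s_k\le2^{-k}\tau,\qquad y_k=\|w(s_k)\|_Y\le\bigl(\tfrac{21}{20}\bigr)^ky .
\]
Since $\alpha\ge\frac18$, we have $y_k\tau_k^\alpha\le\theta^ky\tau^\alpha$, where $\theta=\frac{21}{20}\,2^{-1/8}<1$. Applying \eqref{cocycle} $n$ times gives
\[
z_s(T)=\sum_{k=0}^{n-1}e^{(T-s_{k+1})\Delta}z_{s_k}(s_{k+1})+z_{s_n}(T).
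\]
By \eqref{step1}, the sum is bounded in $L^q$ by $C_1\ep y\tau^\alpha/(1-\theta)$. By \eqref{step0}, the last term satisfies $\|z_{s_n}(T)\|_2\le C\ep y_n\tau_n^{1/2}\to0$. Fatou's lemma concludes the proof.
\end{proof}

We can now state the stability theorem. Items (i)--(iii) are those of \cite[Theorem 4.7]{BBIS}, where the constant in (i) is $22$. As in that paper, weak convergence in $L^{3,\infty}$ means convergence against the predual $L^{3/2,1}$.

\begin{theorem}\label{main}
There is an absolute constant $\ep_4>0$ for which the following holds. Suppose that $\Delta^{-1}\P f\in L^{3,\infty}\cap L^4$, and that
\[
u\in L^\infty_{\rm loc}([0,\infty);L^{3,\infty})\cap L^4_{\rm loc}([0,\infty);L^4)
\]
is a global solution of \eqref{NS} whose datum $u_0\in L^{3,\infty}$ satisfies
\[
A:=\limsup_{R\to0}R\mes\{|u_0|>R\}^{\frac13}+\|\Delta^{-1}\P f\|_{L^{3,\infty}}<\ep_4 .
\]
Denote by $U\in L^{3,\infty}\cap L^4$ the steady solution of Proposition~\ref{steady}. Then, as $t\to\infty$:
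\begin{itemize}
\item[(i)] $\limsup\|u(t)\|_{L^{3,\infty}}\le\limsup\|u(t)\|_X\le8A$;
\item[(ii)] $u(t)\rightharpoonup U$ weakly in $L^{3,\infty}$;
\item[(iii)] $u(t)\to U$ in $L^{3,\infty}$ if and only if $e^{t\Delta}(u_0-U)\to0$ in $L^{3,\infty}$.
\end{itemize}
Moreover, with $\ell=\lim_{t\to\infty}\|e^{t\Delta}(u_0-U)\|_X$, one has for $2\le q\le4$
\begin{equation}\label{key}
\limsup_{t\to\infty}\ t^{\frac12-\frac3{2q}}\bigl\|u(t)-U-e^{t\Delta}(u_0-U)\bigr\|_q\le C\bigl(\|U\|_X+\ell\bigr)\,\ell .
\end{equation}
\end{theorem}

\begin{remark}
The limit $\ell$ exists because $t\mapsto\|e^{t\Delta}w_0\|_X$ is non-increasing. The proof of \eqref{key} uses the size of the data only through the smallness of $\|U\|_X+\ell$, and it uses the $L^4$ hypotheses only to ensure that $F\in L^2_{\rm loc}([0,\infty);L^2)$. The assumption $u\in L^\infty_{\rm loc}([0,\infty);L^{3,\infty})$ is not needed.
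\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
We take $\frac32\ep_4\le\ep_1$, so that Proposition~\ref{steady} applies, and $6\ep_4\le\ep_2$. Two more restrictions on $\ep_4$ will appear below.

Let us first check that
\begin{equation}\label{ell}
\|U\|_X\le3A,\qquad \ell\le3A .
\end{equation}
Proposition~\ref{steady} and \eqref{norms} give $\|U\|_X\le3\|U_0\|_{L^{3,\infty}}$. Next, cut $u_0$ at a height $R>0$. The part where $|u_0|>R$ is in $L^2$, because $\int_{|u_0|>R}|u_0|^2\le3R^{-1}\|u_0\|_{L^{3,\infty}}^3$. By \eqref{heat}, its heat flow tends to zero in $L^3$, hence in $X$. The part where $|u_0|\le R$ has norm at most $\frac32\sup_{0<r<R}r\mes\{|u_0|>r\}^{1/3}$ in $X$. Letting $R\to0$, we find
\[
\ell\le\tfrac32\limsup_{R\to0}R\mes\{|u_0|>R\}^{\frac13}+\|U\|_X\le3A .
\]

\medskip
We now prove \eqref{key}. By \eqref{ell}, every $\lambda>\ell$ close enough to $\ell$ satisfies $\ep:=\|U\|_X+\lambda<6\ep_4$. Fix such a $\lambda$, and choose $t_0>0$ such that $\|h_0(t)\|_X\le\lambda$ for $t\ge t_0/2$. For $t\ge t_0$, \eqref{heat} gives
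\[
\|h_0(t)\|_Y=\|e^{t\Delta/2}h_0(t/2)\|_Y\le C\lambda t^{-\frac14}.
\]
Integrating the inequality of Lemma~\ref{energy}, with $s=0$, from the time $t_0$, we obtain
\[
\|z_0(t)\|_2^2+\int_{t_0}^t\|\nabla z_0\|_2^2\le\|z_0(t_0)\|_2^2+C\ep^2\lambda^2t^{\frac12},\qquad t\ge t_0 .
\]
The first term on the right is the only trace of the large part of the datum, and it does not depend on $t$. Let $T\ge2t_0$ be any time so large that this term is at most $\ep^2\lambda^2T^{1/2}$. Lemma~\ref{good}, with $I=(T/2,T)$, $\tau=T$ and $K=C\ep\lambda T^{-1/4}$, provides $s\in(T/2,T)$ such that
\begin{equation}\label{first}
\|z_0(s)\|_Y\le C\ep\lambda T^{-\frac14},\qquad \|z_0(s)\|_q\le C\ep\lambda T^{\alpha-\frac14}\quad(2\le q\le4).
\end{equation}
Since $w(s)=h_0(s)+z_0(s)$ and $\ep\le1$, it follows that
\[
\|w(s)\|_X\le C\lambda,\qquad \|w(s)\|_Y\le C\lambda T^{-\frac14}.
\]
Thus $N_T(s)\le C_2\ep$ with $C_2$ absolute. We require $6C_2\ep_4\le\ep_3$, and apply Lemma~\ref{restart} with $C_2\ep$ in place of $\ep$. Together with \eqref{cocycle} and \eqref{first}, it yields
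\[
\|z_0(T)\|_q\le\|z_0(s)\|_q+\|z_s(T)\|_q\le C\ep\lambda T^{\alpha-\frac14}.
\]
Here $z_0(T)=w(T)-e^{T\Delta}w_0$ and $\alpha-\frac14=\frac3{2q}-\frac12$. Letting $T\to\infty$ and then $\lambda\downarrow\ell$, we get \eqref{key}.

\medskip
It remains to deduce (i)--(iii). By \eqref{ell}, the right-hand side of \eqref{key} is at most $6C\ep_4\ell$, which is at most $\ell/2$ if $\ep_4$ is small enough. The case $q=3$ and \eqref{norms} then show that
\[
\tfrac12\,\ell\le\liminf_{t\to\infty}\|w(t)\|_X\le\limsup_{t\to\infty}\|w(t)\|_X\le\tfrac32\,\ell .
\]
So $w(t)\to0$ in $X$ if and only if $\ell=0$, which is (iii). We also get (i), since
\[
\limsup_{t\to\infty}\|u(t)\|_X\le\|U\|_X+\tfrac32\,\ell\le8A .
\]
Finally, the case $q=4$ and \eqref{heat} give $\|w(t)\|_4=O(t^{-1/8})$. As $w(t)$ is bounded in $X$ for large $t$, and test functions are dense in $L^{3/2,1}$, this implies (ii).
\end{proof}

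\end{document}
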